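# Exponential relaxation and large electromagnetic perturbations for the Vlasov–Maxwell system above a conducting wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Kim constructed non-vacuum steady states of the relativistic Vlasov–Maxwell system in a half-space under strong gravity, and proved that small perturbations decay like $t^{-1}$. We show that for their solutions the particle perturbation decays exponentially in $t$, and the field perturbation decays exponentially in $t-|x|$. We then prove a stability theorem for any positive gravity, for algebraic tails down to the finite-mass threshold, and for arbitrarily large electromagnetic perturbations of a sufficiently dilute plasma. The solutions are unique, with derivative bounds uniform in time, if the data are regular and gravity dominates the incident wave near the wall. The field scatters to a free wave, and the algebraic rates are optimal up to the endpoint.

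## 1. Introduction

### 1.1 The problem

Two species, with charges $\sigma=\pm1$ and masses $m=m_\pm>0$, move in $\Omega=\{x_3>0\}\subset\mathbb R^3$ under gravity $g>0$. We suppress the species index; each estimate is meant for both species. Put $m_*=\min m_\pm$, $\kappa=m_*g$, $x_\parallel=(x_1,x_2)$, and
$$v^0=\sqrt{m^2+|v|^2},\quad \hat v=v/v^0,\quad W=v^0+mgx_3,\quad \langle x\rangle=1+|x|,\quad \Lambda=1+|x|+|v|.$$
For $U=(E,B)$ write $|U|=|E|+|B|$ and
$$L[U]=\sigma(E+\hat v\times B),\qquad K[U]=L[U]-mge_3,\qquad \mathcal AU=(\nabla\times B,-\nabla\times E).$$
With $S=\partial_t+\hat v\cdot\nabla_x$ and $(\rho,J)[F]=\sum_\pm\sigma\int(1,\hat v)F\,dv$, the system is
$$SF+K[U]\cdot\nabla_vF=0,\qquad \partial_tU=\mathcal AU-4\pi(J,0),\qquad \nabla\cdot E=4\pi\rho,\qquad\nabla\cdot B=0.\tag{1}$$
The boundary conditions are $E_1=E_2=B_3=0$ on the wall $\{x_3=0\}$, and $F=G(x_\parallel,v)$ on $\gamma_-=\{x_3=0,\ v_3>0\}$, where $G\in C^1(\overline{\gamma_-})$.

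We always extend $E_1,E_2,B_3,\rho,J_1,J_2$ oddly in $x_3$, and $E_3,B_1,B_2,J_3$ evenly. Maxwell's equations with the conductor condition then become Maxwell's equations on $\mathbb R^3$. A Lipschitz field on $\Omega$ has a Lipschitz extension exactly when it satisfies the conductor condition.

A *weak solution* is a pair $(F,U)$ with $F$, $\int|F|dv$ and $U$ locally bounded which, after extension by zero to $t<0$, and of $F$ to $x_3<0$, satisfies
$$SF=-\nabla_v\cdot(K[U]F)+\hat v_3F^b\,\delta_{x_3=0}+F^{\rm in}\delta_{t=0},\tag{2}$$
$$\partial_tU=\mathcal AU-4\pi(J,0)+U^{\rm in}\delta_{t=0},\qquad\nabla\cdot E=4\pi\rho,\qquad\nabla\cdot B=0.\tag{3}$$
Here $F^b$ is a bounded function equal to $G$ on $\gamma_-$ for $t>0$.

For a bounded, locally Lipschitz field $U$, characteristics $Z=(X,V)$ solve $\dot X=\hat V$, $\dot V=K[U]$. Follow the characteristic through $(t,x,v)$ backwards to the first time $a$ at which $X_3(a)=0$ or $a=0$. The *transported density* equals $G(Z(a))$ if $X_3(a)=0$, and $F^{\rm in}(Z(0))$ otherwise. For steady states, one follows the characteristic back to the wall.

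A *Lagrangian solution* is a weak solution in which $U\in W^{1,\infty}([0,\tau]\times\mathbb R^3)$ for every $\tau$ and $F$ is the transported density. Given a steady state, we write
$$f=F-F_{\rm st},\qquad u=U-U_{\rm st}.$$

### 1.2 Previous results

Cao and Kim [5] proved local well-posedness. In the electrostatic case, Kim [11] and Jin and Kim [10] proved exponential stability of steady states.

The best result known to us for the full system (1) is due to Jang and Kim [9, Theorems 2.1 and 2.3]. They take exponentially localized inflow of inverse temperature $\beta>1$, with $\kappa\gg1$, $\kappa\beta^3\gg1$ and $m_*\beta^2\gg1$. (We use a single parameter $\beta$, as in [9, §5].) They construct a steady state with
$$|F_{\rm st}|\le C_1e^{-\beta(W+|x_\parallel|)/2},\qquad|\nabla_vF_{\rm st}|\le C_1e^{-\beta W-\beta|x_\parallel|/2}.\tag{4}$$
For regular, exponentially localized perturbations, compactly supported in $x$ and with fields small compared with $\kappa$, they obtain a global Lagrangian solution with $|U|\le\kappa/4$ and
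$$\|e^{\beta W/4+\beta|x_\parallel|/2}f(t)\|_\infty+\|u(t)\|_\infty\le C(1+t)^{-1}.$$
They describe this rate as sharp for both particles and fields. Their derivative estimate is stated with a time-dependent constant.

In the whole space, Wei and Yang [16] treat large Maxwell fields with small densities, and [13] gives sharp decay rates for small data. The preprint [14] addresses large-data regularity for one species. These works do not concern walls or non-vacuum steady states.

### 1.3 New results

The first theorem shows that $t^{-1}$ is not the true rate for the particles.

**Theorem 1.** There is an absolute constant $c_0>0$ with the following property. Let $\beta\ge1$ and $\kappa\ge32$. Let $(F_{\rm st},U_{\rm st})$ be a steady Lagrangian solution satisfying (4), with $F_{\rm st}$ locally Lipschitz in $\Omega\times\mathbb R^3$ and continuous up to the wall. Assume $C_1\le c_0\kappa\beta^5\min(1,m_*)$.

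Let $(F,U)$ be a Lagrangian solution with the same inflow such that $|U|\le\kappa/4$, $e^{\beta W+\beta|x_\parallel|/2}f^{\rm in}$ is bounded, and $u^{\rm in}$ has compact support. Then
$$|f|\le Ce^{-\beta(W+|x_\parallel|)/4}\,e^{-\beta(t+|x|)/8},\qquad|u|\le C\langle x\rangle^{-1}e^{-\beta(t-|x|)_+/8}.$$

The condition on $C_1$ follows from $\kappa\beta^3\gg1$ and $m_*\beta^2\gg1$, so Theorem 1 applies to the solutions of [9]. The remaining theorems construct their own solutions.

A *weight* is a continuous nondecreasing function $\mu:\mathbb R\to[1,\infty)$ with $\mu=1$ on $(-\infty,0]$ and $\mu(r+s)\le\mu(r)\mu(s)$. Examples are $e^{\lambda r_+}$ and $(1+r_+)^k$. For a field $u(t,x)$ and a Lipschitz field $u^0(x)$, define (with essential suprema)
$$\|u\|_\mu=\sup\,\langle x\rangle\,\mu(t-|x|)\,|u|,\qquad[u^0]_\mu=\sup\,\mu(|x|)\big(\langle x\rangle^2|u^0|+\langle x\rangle^3|\nabla u^0|\big).$$
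We omit the subscript when $\mu\equiv1$. Put
$$\alpha=\min\{1,\ |v_3|+\sqrt{v^0x_3}\},\qquad|\nabla_\alpha F|=|\nabla_{x_\parallel}F|+|\nabla_vF|+\alpha|\partial_{x_3}F|.$$

**Theorem 2.** For any $g,m_\pm>0$ there is $A\ge1$ with the following property. Given a weight $\mu$, exponents $p>N>6$, and any $M\ge1$, there are $\varepsilon_0,C>0$ such that the following holds whenever $\varepsilon\le\varepsilon_0$ and
$$|G|+\Lambda|\nabla G|\le\varepsilon\Lambda^{-p}/\mu(A\Lambda).\tag{5}$$

**(a)** There is a steady Lagrangian solution with
$$\langle x\rangle(|U_{\rm st}|+|\nabla U_{\rm st}|)+\Lambda^N(|F_{\rm st}|+|\nabla_\alpha F_{\rm st}|)\le C\varepsilon.$$
It is the only one whose field is bounded by $\kappa/4$ and vanishes at infinity.

**(b)** Let the initial data satisfy the two divergence constraints, with $f^{\rm in}$ measurable. Assume $|f^{\rm in}|\le\varepsilon\Lambda^{-p}$, $[u^{\rm in}]\le M$, and
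$$D_f:=\sup\Lambda^N\mu(A\Lambda)|f^{\rm in}|<\infty,\qquad D_u:=[u^{\rm in}]_\mu<\infty.$$
Then there is a global weak solution with
$$|f|\le\frac{C(D_f+\varepsilon D_u)}{\Lambda^N\,\mu(t+|x|)},\qquad|u|\le\frac{C(D_f+D_u)}{\langle x\rangle\,\mu(t-|x|)}.\tag{6}$$
It has $F\ge0$ if $G,F^{\rm in}\ge0$. Every Lagrangian solution with these data also satisfies (6).

In particular $\|f(t)\|_{L^1\cap L^\infty}=O(1/\mu(t))$. The two main cases are as follows.

- *Exponential tails.* If $G,\nabla G,f^{\rm in}$ are bounded by a small multiple of $e^{-b\Lambda}$, and $u^{\rm in},\nabla u^{\rm in}=O(e^{-b|x|})$, one may take $\mu=e^{br_+/(2A)}$. This rate does not depend on $M$.
- *Algebraic tails.* Let $q>6$, which is the condition for $\Lambda^{-q}$ to have finite mass, and let $0<k<q-6$. If $G,\Lambda\nabla G,f^{\rm in}$ are bounded by a small multiple of $\Lambda^{-q}$, and $u^{\rm in},\langle x\rangle\nabla u^{\rm in}=O(\langle x\rangle^{4-q})$, one may take $\mu=(1+r_+)^k$ and $p=q-k$.

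Let $\mathcal H[u^0]$ denote the solution of the free wave equation on $\mathbb R^3$ with Cauchy data $(u^0,\mathcal Au^0)$.

**Theorem 3.** In Theorem 2(b), assume also that:

1. $f^{\rm in}$ is locally Lipschitz in $\Omega\times\mathbb R^3$, continuous up to the wall, zero on $\gamma_-$, and $|\nabla_\alpha f^{\rm in}|\le\varepsilon\Lambda^{-p}$;
2. $[\partial_1u^{\rm in}]+[\partial_2u^{\rm in}]+[u^1]\le M$, where $u^1=\mathcal Au^{\rm in}-4\pi(J[f^{\rm in}],0)$;
3. for some $\theta\in(0,\frac12)$, $|\mathcal H[u^{\rm in}]|\le(1-2\theta)\kappa$ in the layer $0<x_3<\theta$.

If $\varepsilon_0$ is small enough, depending also on $\theta$, there is exactly one global Lagrangian solution. It satisfies (6) and, uniformly in time,
$$|\nabla_{t,x}U|\le C\langle x\rangle^{-1},\qquad|\partial_tF|+|\nabla_\alpha F|\le C\varepsilon\Lambda^{-N}.$$

Condition 3 holds when $[u^{\rm in}]$ is small compared with $\kappa$. It also holds for a smooth, compactly supported, divergence-free pulse of any amplitude, placed high enough above the wall.

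**Theorem 4.** **(a)** In Theorem 2(b), suppose $\int_0^\infty dr/\mu(r)<\infty$. Then there is a divergence-free $u_\infty\in L^2$ with
$$\|u(t)-e^{t\mathcal A}u_\infty\|_{L^2}\le C(D_f+\varepsilon D_u)\int_t^\infty\frac{dr}{\mu(r)}.\tag{7}$$
If $u_\infty\ne0$, then $\|u(t)\|_\infty$ is bounded above and below by positive multiples of $t^{-1}$ for large $t$. This happens, for instance, if $f^{\rm in}=0$, $u^{\rm in}\ne0$ is fixed, and $\varepsilon$ is small.

**(b)** For algebraic tails $\Lambda^{-q}$, the bound $\|f(t)\|_{L^1}=O(t^{-k})$ fails in general when $k>q-6$. For exponential tails, the decay is in general no faster than exponential.

The admissible plasma density $\varepsilon_0$ depends on the field size $M$, as in [16]. We do not claim uniqueness of the weak solutions in Theorem 2.

### 1.4 Method and credit

On the backward light cone of $(t,x)$ one has $s+|y|\ge t-|x|$. Hence a source that decays in $t+|x|$ radiates a field that decays in $t-|x|$. That field perturbs the particles only through the localized function $\nabla_vF_{\rm st}$, which restores decay in $t+|x|$. This is a nonlinear use of the Huygens principle, in the spirit of Lax and Phillips [12]. Algebraic tails need a second ingredient: nearby trajectories separate more slowly than any power of the particle energy, although the flight time grows linearly with it.

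We borrow several tools. The energy bound on flight times is from [9–11]. The kinetic weight follows Guo [8] and [5]. The recovery of normal field derivatives from Maxwell's equations is from [9]. The field representation is that of Glassey and Strauss [7], in the form given by Bouchut, Golse and Pallard [3].

## 2. The field estimate

Fix $N>6$. Call $h$, supported in $\{t\ge0,\ x_3\ge0\}$, a *source* if
$$Sh=\nabla_v\cdot H+\hat v_3h^b\,\delta_{x_3=0}+h^0\delta_{t=0},\tag{8}$$
where $h,H,h^b,h^0$ are $O(\Lambda^{-N})$ locally in time. Its *size* $\mathsf s_\mu(h)$ is the least $D$ such that all four functions are bounded by $D\Lambda^{-N}/\mu(t+|x|)$.

Let $Y=\delta(t-|x|)/(4\pi|x|)$. Using the extended densities of $h$, define
$$\mathcal R[h]=4\pi\,Y*(-\nabla\rho-\partial_tJ,\ \nabla\times J).$$

**Lemma 5.** Let $h$ be a source and $u^0$ a Lipschitz field.

**(i)** A solution of (3) with the densities of $h$ and datum $u^0$, supported in $t\ge0$, equals $\mathcal H[u^0]+\mathcal R[h]$. It exists if $u^0$ satisfies the divergence constraints with charge $\rho[h^0]$.

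**(ii)** With an absolute constant $C_0\ge1$,
$$|\mathcal H[u^0]|\le\frac{C_0[u^0]_\mu}{(1+t+|x|)\,\mu(t-|x|)}.$$

**(iii)** Let a star denote the $v$-integral of any majorant that is radial in $v$ and even in $x_3$. With an absolute constant $C$, and with time argument $t-|x-y|$ in the integrands,
$$|\mathcal R[h](t,x)|\le C\sum_\pm\Bigg\{\int_{|x-y|\le t}\Big(\frac{h^*}{|x-y|^2}+\frac{H^*}{m|x-y|}\Big)dy+\int_{\substack{y_3=0\\|x-y|\le t}}\frac{h^{b*}\,dy_\parallel}{|x-y|}+\frac1t\int_{|x-y|=t}h^{0*}dS\Bigg\}.\tag{9}$$
Consequently $\|\mathcal R[h]\|_\mu\le C\,\mathsf s_\mu(h)$, with $C=C(N,m_\pm)$.

All statements can be restricted to a time interval $[0,\tau]$.

*Proof.* (i) Apply $\partial_t+\mathcal A$ to (3) and use the divergence equations. This gives
$$(\partial_t^2-\Delta)u=4\pi(-\nabla\rho-\partial_tJ,\ \nabla\times J)+u^0\delta'_{t=0}+\mathcal Au^0\,\delta_{t=0},$$
which proves the formula. For existence, integrate (8) in $v$ and add the mirror image. The wall terms cancel, so $\partial_t\rho+\nabla\cdot J=\rho[h^0]\delta_{t=0}$. Hence the solution of the first equation in (3) satisfies the other two.

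(ii) For radial $\phi$,
$$\int_{|y-x|=t}\phi\,dS=\frac{2\pi t}{|x|}\int_{|t-|x||}^{t+|x|}r\phi(r)\,dr.$$
It follows that
$$\frac1{t^2}\int_{|y-x|=t}\langle y\rangle^{-2}dS+\frac1t\int_{|y-x|=t}\langle y\rangle^{-3}dS\le\frac C{1+t+|x|}.\tag{10}$$
Now use Kirchhoff's formula and the inequality $|y|\ge t-|x|$ on the sphere.

(iii) Lorentz invariance gives $(x_i\partial_t+t\partial_i)Y=0$. Thus, away from the origin,
$$(\partial_tY,\nabla Y)=\frac{(t,-x)}{t-\hat v\cdot x}\,SY.$$
Put $\Gamma_E=(x-t\hat v)/(t-\hat v\cdot x)$ and $\Gamma=(\Gamma_E,\hat v\times\Gamma_E)$. Then
$$\big(-\nabla Y-\hat v\,\partial_tY,\ \nabla Y\times\hat v\big)=S(\Gamma Y)-(S\Gamma)Y,\qquad S\Gamma=-\frac{1-|\hat v|^2}{t-\hat v\cdot x}\,\Gamma.$$
Both sides of the first identity are homogeneous distributions of degree $-3$ on $\mathbb R^4$, so it also holds across the origin. Therefore $\mathcal R[h]$ is the sum of
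$$4\pi\sum_\pm\sigma\int\big[(\Gamma Y)*Sh-((S\Gamma)Y)*h\big]\,dv$$
and its mirror image. Insert (8) and move $\nabla_v$ onto $\Gamma$.

On the cone $x=t\omega$, put $\zeta=1-\hat v\cdot\omega$. We have
$$|\omega-\hat v|^2\le2\zeta,\qquad(m/v^0)^2=1-|\hat v|^2\le2\zeta,\qquad\nabla_v\zeta=-(\omega-\hat v+\zeta\hat v)/v^0.$$
These give $|\nabla_v\Gamma|\le C/(v^0\zeta)$, and then
$$|\Gamma|+t|S\Gamma|+m|\nabla_v\Gamma|\le C\zeta^{-1/2}.$$
Since $\zeta\ge\frac12(1-\omega\cdot v/|v|)$, the average of $\zeta^{-1/2}$ over each sphere $|v|=\text{const}$ is at most 2. This proves (9). The same bounds justify the integration by parts, using a cutoff in $v$.

Finally, $\int\Lambda^{-N}dv\le C\langle y\rangle^{3-N}$, and $\mu(t-|x-y|+|y|)\ge\mu(t-|x|)$. Since $N-3>3$, splitting at $|x-y|=\langle x\rangle/2$ gives
$$\int\big(|x-y|^{-1}+|x-y|^{-2}\big)\langle y\rangle^{3-N}dy+\int_{y_3=0}\frac{\langle y\rangle^{3-N}}{|x-y|}\,dy_\parallel\le\frac C{\langle x\rangle}.\tag{11}$$
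Together with (10), this proves the last assertion. ∎

## 3. Trajectories

Call a locally Lipschitz field *admissible* if $|U|\le M$ everywhere and $|U|\le\kappa/4$ for $t\ge M$. Call it *regular* if, in addition,
$$|U|+|\nabla_xU|\le M/\langle x\rangle,\qquad |U|\le(1-\theta)\kappa\ \text{ for }0\le x_3\le\theta.$$
Constants $c,C$ may depend on $M,\theta,g,m_\pm$, the weight and the exponents. They do not depend on the time interval on which $U$ is defined.

An *arc* is a characteristic on $[a,b]$ with $X_3\ge0$. Write $T=b-a$ and $\ell=1+\log(1+T)$.

**Lemma 6.** Let $Z$ be an arc of an admissible field.

**(i)** There is $A_0\ge1$, depending only on $g$ and $m_\pm$, such that for all $s,s'\in[a,b]$,
$$\max\{T,\ \Lambda(Z(s'))\}\le A_0\Lambda(Z(s))+C.$$
If $|U|\le\kappa/4$ everywhere, then
$$T\le4W(Z(s))/(mg),\qquad W(Z(s'))\le2W(Z(s)).\tag{12}$$

**(ii)** The interval $[a,b]$ splits into at most four subintervals with the following property. On each, one of the integrals
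$$I_V=\int\frac{ds}{V^0},\qquad I_X=\int\frac{ds}{\langle X\rangle}$$
is at most $C$, and the other is at most $C\ell$.

*Proof.* (i) Along the arc,
$$|\dot W|\le\tfrac14mg+M1_{s\le M},\qquad\dot V_3\le-\tfrac34mg+M1_{s\le M}.$$
Since $|V_3|\le W$,
$$\tfrac34mgT-M^2\le V_3(a)-V_3(b)\le2W(Z(s))+\tfrac14mgT+M^2.$$
So $T\le4(W(Z(s))+M^2)/(mg)$. Combine this with $|\dot\Lambda|\le1+\frac54mg+M1_{s\le M}$. If $|U|\le\kappa/4$ everywhere, the terms containing $M$ are absent, and (12) follows.

(ii) The part of $[a,b]$ in $[0,M]$ is one subinterval, on which both integrals are bounded. We may therefore assume $a\ge M$ and $T\ge1$. Then $\dot V_3\le-c$ and $|\dot V|\le C$. Let $R$ be a large constant.

*Case 1: $|V(s_0)|\ge RT$ for some $s_0$.* Put $n=V(s_0)/|V(s_0)|$. Throughout the arc, $V^0\ge T$ and $\hat V\cdot n\ge\frac12$. Hence $I_V\le1$. Also $|X(s)|\ge|s-s_1|/2$, where $s_1$ minimizes $|X\cdot n|$. Hence $I_X\le C\ell$.

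*Case 2: $|V|<RT$ throughout.* Then $V^0\le CT$. Let $s_*$ minimize $|V_3|$. We have $|V_3(s)|\ge c|s-s_*|$, with $V_3$ positive before $s_*$ and negative after it. Integrating $\hat V_3$ from the endpoints gives
$$X_3(s)\ge\frac{c(s-a)(s_*-a)}T\ \text{ on }[a,s_*],\qquad X_3(s)\ge\frac{c(b-s)(b-s_*)}T\ \text{ on }[s_*,b].$$
One of $s_*-a$ and $b-s_*$ is at least $T/2$, so $X_3(s_*)\ge2c_1T$ for some $c_1>0$.

On the subinterval $|s-s_*|\le c_1T$ we have $X_3\ge c_1T$ and $V^0\ge c(1+|s-s_*|)$. There $I_X\le C$ and $I_V\le C\ell$.

On each of the at most two remaining subintervals, $V^0\ge cT$, so $I_V\le C$. If the left one is nonempty, then $s_*-a\ge c_1T$, so $X_3\ge c(s-a)$ and $I_X\le C\ell$ on it. The right one is treated in the same way. ∎

From now on, $A=3A_0^2$.

**Lemma 7.** Let $U$ be regular and $q,\delta>0$. Suppose $F^{\rm in}$ is locally Lipschitz in $\Omega\times\mathbb R^3$, continuous up to the wall, and equal to $G$ on $\gamma_-$. Suppose that $|G|+\Lambda|\nabla G|$ and $|F^{\rm in}|+|\nabla_\alpha F^{\rm in}|$ are bounded by $\varphi:=\Lambda^{-q}/\mu(A\Lambda)$.

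Then the transported density is locally Lipschitz for $x_3>0$, is continuous on $[0,\infty)\times\overline\Omega\times\mathbb R^3$, and satisfies
$$|F|+|\partial_tF|+|\nabla_\alpha F|\le C\Lambda^{\delta-q}/\mu(3A_0\Lambda).$$
The same holds for the steady density of a time-independent regular field, with no hypothesis on initial data.

*Proof.* **Step 1: near-grazing arcs.** We claim that every arc satisfies
$$\min(1,T)+\max_s\alpha(Z(s))\le C\alpha_a,\qquad\alpha_a:=\alpha(Z(a)).\tag{13}$$
We may assume $\alpha_a$ is small. Let $b'\le\min(b,a+1)$ be maximal such that $X_3\le\theta$ on $[a,b']$. On this interval $V^0$ is comparable to $V^0(a)$, and $V_3(s)\le\alpha_a-\theta\kappa(s-a)$. Therefore
$$0\le V^0(a)X_3(s)\le C\alpha_a^2-c\big(s-a-\alpha_a/(\theta\kappa)\big)_+^2.$$
It follows that $b'-a\le C\alpha_a<1$ and $X_3<\theta$ on $[a,b']$. Hence $b'=b$. We obtain $T\le C\alpha_a$, $|V_3|\le C\alpha_a$ and $V^0X_3\le C\alpha_a^2$, which proves (13).

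**Step 2: nearby trajectories.** Fix $(t,z)$, where $z=(x,v)$ and $x_3>0$. Let $Z$ be its backward arc on $[a,t]$, and write $\Lambda=\Lambda(z)$. Let $z'$ differ from $z$ in one coordinate, and let $Z'$ be the characteristic in $\mathbb R^6$ through $(t,z')$. For $z'$ close enough to $z$, the difference $(\xi,\eta)=Z'-Z$ satisfies
$$|\dot\xi|\le\frac{2|\eta|}{V^0},\qquad|\dot\eta|\le\frac C{\langle X\rangle}\Big(|\xi|+\frac{|\eta|}{V^0}\Big)\qquad\text{on }[a,t].$$

On each subinterval from Lemma 6(ii), set $\vartheta=\ell^{1/2}$ if $I_X\le C$, and $\vartheta=\ell^{-1/2}$ otherwise. Then $y=|\xi|/\vartheta+|\eta|$ obeys
$$|\dot y|\le C\Big(\frac1{\vartheta V^0}+\frac\vartheta{\langle X\rangle}+\frac1{\langle X\rangle V^0}\Big)y.$$
The coefficient has integral at most $C\sqrt\ell$. By Grönwall's inequality on the four subintervals, and since $T\le C\Lambda$,
$$|\xi|+|\eta|\le\ell^2e^{C\sqrt\ell}\,|z'-z|\le C\Lambda^\delta|z'-z|.$$

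Put $\nu=|z'-z|/\alpha(z)$ if the varied coordinate is $x_3$, and $\nu=|z'-z|$ otherwise. Then
$$|Z'(a)-Z(a)|\le C\Lambda^\delta\nu,\qquad|\xi_3(a)|\le C\Lambda^\delta\alpha_a\nu.\tag{14}$$
If the varied coordinate is $x_3$, the second inequality follows from $\alpha(z)\le C\alpha_a$. Otherwise $\xi_3(t)=0$, so $|\xi_3(a)|\le C\min(1,T)\Lambda^\delta\nu$, and we use (13) again.

**Step 3: the density.** Suppose the backward arc from $z'$ reaches time $0$ inside $\Omega$. For $z'$ close to $z$ this requires $a=0$. Note that $\alpha_a>0$ by (13). Then (14) gives
$$|F(t,z')-F(t,z)|=|F^{\rm in}(Z'(0))-F^{\rm in}(Z(0))|\le C\Lambda^\delta\varphi(Z(a))\,\nu.$$

Suppose instead that it reaches the wall at a time $a'$. For $z'$ close to $z$ this requires $X_3(a)=0$. The crossing is transversal, because $\hat V_3(a)\ge c\alpha_a/\Lambda$. Thus
$$|a'-a|\le2|\xi_3(a)|/\hat V_3(a)\le C\Lambda^{1+\delta}\nu,$$
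and $|Z'(a')-Z(a)|\le C\Lambda^{1+\delta}\nu$. The bound on $\Lambda|\nabla G|$ now gives the same estimate for $|F(t,z')-F(t,z)|$. When $a=X_3(a)=0$, both cases can occur, and the compatibility $F^{\rm in}=G$ makes both formulas for $F(t,z)$ valid.

By Lemma 6(i), $\varphi(Z(a))\le C\Lambda^{-q}/\mu(3A_0\Lambda)$. We have thus bounded $F$ and its Dini derivatives in each coordinate direction at every point. This gives local Lipschitz continuity in $z$ and the bound on $\nabla_\alpha F$.

Constancy along characteristics gives the bound on $\partial_tF$, since $|\hat v_3|\le C\alpha$. Finally, $\partial_{x_3}F=O(x_3^{-1/2})$ near the wall, so $F$ extends continuously to it. In the steady case only the second alternative of Step 3 occurs. ∎

We use the standard fact that a transported density satisfies (2), where $F^b$ on $\{v_3<0\}$ is the value carried by the arc ending there; see [1, 2]. Indeed, the flow is locally bi-Lipschitz and preserves measure, and the flow-out of the wall has Jacobian $|\hat v_3|$. So arcs that meet the wall with $v_3=0$ fill a null set. Integrating the derivative of a test function along the other arcs gives (2).

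**Lemma 8.** Let $F,F'$ be transported by $U,U'$ with the same inflow. Suppose $F'$ is locally Lipschitz for $x_3>0$ and continuous up to the wall, and $|\nabla_vF'|\le\psi(x,v)$ with $\psi$ continuous. Then $h=F-F'$ satisfies (8) with
$$H=-K[U]h-L[U-U']F'.\tag{15}$$
Along the backward arc $Z$ of $U$,
$$|h(t,z)|\le|h^0(Z(0))|+\int_a^t|U-U'|(s,X(s))\,\psi(Z(s))\,ds,\tag{16}$$
where the first term is omitted if the arc starts on the wall. The same bound holds for the outgoing trace $h^b$, and the incoming trace is zero.

*Proof.* Subtracting the two equations (2) gives (15). Next, compare $Z$ with the $U'$-characteristic through $Z(s)$. After a short time $r$, their positions differ by $O(r^2)$ and their momenta by $rL[U-U']+o(r)$. Since $F'$ is constant along the second characteristic,
$$\Big|\frac d{ds}F'(s,Z(s))\Big|\le|U-U'|\,\psi(Z(s))\quad\text{a.e.}$$
Since $F$ is constant along $Z$, integration gives (16). ∎

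## 4. Proof of Theorem 1

Put $\lambda=\beta/8$ and $\Theta=W+|x_\parallel|$. Note that $\Theta\ge|v|+|x|$. Fix $\tau<\infty$ and let
$$Q=\sup_{t\le\tau,\ x}e^{\lambda(t-|x|)}|u(t,x)|<\infty.$$
In this proof $C$ is absolute, while $C'$ may depend on the data but not on $\tau$.

Along the backward arc from $(t,x,v)$, (12) gives $T\le4W/(mg)$ and $W(Z(s))\ge W/2$. Moreover,
$$|X_\parallel(s)|\ge|x_\parallel|-T,\qquad t+|x|\le s-|X(s)|+2T+2|x_\parallel|+2W/\kappa.$$
Set $P=e^{-\lambda(t+|x|)-\beta\Theta/4}$. Since $\kappa\ge32$,
$$e^{-\lambda(s-|X(s)|)}\,e^{-\beta W(Z(s))-\beta|X_\parallel(s)|/2}\le e^{-\lambda(t+|x|)}\,e^{-\frac\beta4|x_\parallel|-\beta W(\frac12-\frac{13}{4\kappa})}\le Pe^{-\beta W/8}.$$

Apply Lemma 8 with $F'=F_{\rm st}$. Use $Te^{-\beta W/8}\le C/(mg\beta)$, and $|u||F_{\rm st}|\le C_1QP$, which follows from (4). For $t\le\tau$ we obtain
$$|f|,\,|f^b|\le\Big(C'+\frac{CC_1Q}{mg\beta}\Big)P,\qquad|H|\le(C'+CC_1Q)P.\tag{17}$$

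Now $\int e^{-\beta\Theta/4}dv\le C\beta^{-3}\chi(y)$, where $\chi=e^{-\beta(|y_\parallel|+\kappa|y_3|)/4}$. Uniformly in $x$,
$$\int\frac{\chi\,dy}{|x-y|^2}+\int_{y_3=0}\frac{\chi\,dy_\parallel}{|x-y|}\le\frac C\beta,\qquad\int\frac{\chi\,dy}{|x-y|}\le\frac C{\kappa\beta^2}.$$
By Lemma 5(i), $u=\mathcal H[u^{\rm in}]+\mathcal R[f]$. Lemma 5(ii) and (9) therefore give
$$Q\le C'+\frac{CC_1}{\kappa\beta^5}\Big(1+\frac1{m_*}\Big)Q.$$
For $c_0$ small, $Q\le2C'$ for every $\tau$. Then (17) is the bound on $f$. Lemma 5 with $\mu=e^{\lambda r_+}$ gives the bound on $u$. ∎

## 5. Proof of Theorem 2

Put $\delta=(p-N)/3$.

### 5.1 The steady state

Let $\mathcal X_0$ be the set of time-independent Lipschitz fields with $|U|+|\nabla U|\le\kappa/(16\langle x\rangle)$. It is complete for $\|\cdot\|$, and its elements are regular. By Lemma 7, the steady density $F_U$ satisfies
$$|F_U|+|\nabla_\alpha F_U|\le C\varepsilon\Lambda^{\delta-p}/\mu(3A_0\Lambda).\tag{18}$$

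Let $\mathcal N[h]$ be the Coulomb and Biot–Savart fields of the extended densities of $h$. By (11),
$$\|\mathcal N[h]\|\le C\sup\Lambda^N|h|.$$
The steady Vlasov equation gives $\nabla\cdot J[F_U]=0$ on $\mathbb R^3$; there is no wall term because $J_3$ is even. So $\mathcal N[F_U]$ solves the static Maxwell equations.

The derivatives $\partial_1,\partial_2$ commute with $\mathcal N$. Maxwell's equations express $\partial_3$ of each component through the other derivatives, $\rho$ and $J$. Hence
$$\|\mathcal N[F_U]\|+\|\nabla\mathcal N[F_U]\|\le C\varepsilon.$$

By (16), (18) and Lemma 6,
$$|F_U-F_{U'}|\le C\varepsilon\|U-U'\|\,\Lambda^{\delta-p}\int_a^t\frac{ds}{\langle X\rangle}\le C\varepsilon\|U-U'\|\,\Lambda^{-N}.\tag{19}$$
For small $\varepsilon$, the map $U\mapsto\mathcal N[F_U]$ is thus a contraction of $\mathcal X_0$. Its fixed point is $U_{\rm st}$, and $F_{\rm st}$ satisfies (18).

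Let $(F,U)$ be another steady Lagrangian solution with $|U|\le\kappa/4$ and $U\to0$ at infinity. Lemma 6 gives $|F|\le C\varepsilon\Lambda^{-p}$. Liouville's theorem gives $U=\mathcal N[F]$, so $\|U\|<\infty$. Estimate (19) needs only that $U$ be admissible and $U'\in\mathcal X_0$. Taking $U'=U_{\rm st}$ gives $U=U_{\rm st}$. This proves (a).

### 5.2 The main estimate

**Proposition 9.** Let $w$ be a locally Lipschitz field on $[0,\tau]\times\mathbb R^3$, where $\tau\le\infty$, with
$$|w|\le\frac{3C_0M}{1+t}+\frac\kappa{16}.\tag{20}$$
Let $F$ be transported by $U_{\rm st}+w$, and put $f=F-F_{\rm st}$. Then on $[0,\tau]$, with $C$ independent of $\tau$,
$$\mathsf s(f)\le C\varepsilon,\qquad\mathsf s_\mu(f)\le C\big(D_f+\varepsilon\|w\|_\mu\big).\tag{21}$$

*Proof.* The field $U_{\rm st}+w$ is admissible, with a constant depending on $M$ and $\kappa$. Both $G$ and $F^{\rm in}$ are bounded by $C\varepsilon\Lambda^{-N}$. By Lemma 6(i), so are $F$ and $F^b$. With (15), this gives the first estimate.

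For the second, follow the backward arc from $(t,x,v)$. Lemma 6(i) gives
$$t+|x|=(s-|X(s)|)+(t-s)+|x|+|X(s)|\le s-|X(s)|+3A_0\Lambda(Z(s))+C.$$
Therefore
$$\mu(t+|x|)\le C\,\mu(s-|X(s)|)\,\mu\big(3A_0\Lambda(Z(s))\big).$$
When $s=0$, the factor $\mu(s-|X(s)|)$ equals 1. Insert this in (16), with $F'=F_{\rm st}$ and the bound (18). Using Lemma 6(ii), we get
$$\mu(t+|x|)|f|\le CD_f\Lambda^{-N}+C\varepsilon\|w\|_\mu\Lambda^{\delta-p}\int_a^t\frac{ds}{\langle X\rangle}\le C\big(D_f+\varepsilon\|w\|_\mu\big)\Lambda^{-N}.$$
The same bound holds for $f^b$. For the remaining term in (15),
$$\mu(t+|x|)|w||F_{\rm st}|\le\|w\|_\mu\,\mu(2|x|)|F_{\rm st}|\le C\varepsilon\|w\|_\mu\Lambda^{-N}.\qquad∎$$

### 5.3 Lagrangian solutions

For a Lagrangian solution, $u=\mathcal H[u^{\rm in}]+\mathcal R[f]$. As long as $w=u$ satisfies (20), Lemma 5 and (21) give the strictly better bound
$$|u|\le\frac{C_0M}{1+t+|x|}+\frac{C\varepsilon}{\langle x\rangle}.$$
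Since $\|u(t)\|_\infty$ is continuous and (20) holds strictly at $t=0$, (20) holds for all time.

In particular $\|u\|_\mu$ is finite on each bounded interval $[0,\tau]$. There,
$$\|u\|_\mu\le C_0D_u+C\big(D_f+\varepsilon\|u\|_\mu\big).$$
Absorb the last term and let $\tau\to\infty$. Together with (21), this proves (6).

### 5.4 Weak solutions

We use a retarded mollifier, as in [4]. Let $\phi_n\ge0$ be smooth, even in $x_3$, of integral one, and supported in $\{1/n<t<2/n,\ |x|<1/n\}$. Consider the set of measurable fields $u$ that vanish for $t<0$ and satisfy
$$|u|\le\frac{C_0M}{1+t}+\frac\kappa{16},\qquad\|u\|_\mu\le C_2(D_f+D_u).$$
For such $u$, the field $w=\phi_n*u$ is smooth, satisfies (20), and has $\|w\|_\mu\le2\mu(3)\|u\|_\mu$. Let $f$ be as in Proposition 9, and put
$$\Psi_n(u)=\mathcal H[u^{\rm in}]+\mathcal R[f].$$
By Lemma 5 and (21), $\Psi_n$ preserves the set if $C_2$ is large and then $\varepsilon$ is small, both independently of $n$.

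The restriction of $\Psi_n(u)$ to $t<\tau+1/n$ depends only on $u$ for $t<\tau$. So the iterates $\Psi_n^j(0)$ are eventually constant in $j$ on each bounded time interval. They define a fixed point $u_n$, with density $F_n$. The pair $(F_n,U_{\rm st}+u_n)$ satisfies (3) and (6). It satisfies (2) with force $K[U_{\rm st}+\phi_n*u_n]$.

Along a subsequence, $F_n$, $F_n^b$ and $u_n$ converge weak-* in $L^\infty$, and $\phi_n*u_n$ has the same limit as $u_n$. To pass to the limit in the product, we use the following averaging lemma of DiPerna and Lions [6], in the relativistic form of [15].

> Suppose $h_n,a_n,b_n$ are bounded in $L^2(\mathbb R^4\times\mathbb R^3)$, have a common compact support, and satisfy $Sh_n=a_n+\nabla_v\cdot b_n$. Then for each $\psi\in C_c^\infty(\mathbb R^3)$, the averages $\int h_n\psi\,dv$ are bounded in $H^{1/4}(\mathbb R^4)$.

Apply it to interior cutoffs of $F_n$. Since the $F_n$ are uniformly bounded, $\int F_n\psi\,dv$ converges strongly in $L^1_{\rm loc}([0,\infty)\times\overline\Omega)$. This suffices to pass to the limit in (2) against test functions $\chi(t,x)\psi(v)$, whose span is dense. Equation (3), the bounds (6) and nonnegativity pass to weak limits. This completes the proof of Theorem 2. ∎

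## 6. Proof of Theorem 3

Put $r=\kappa\min(\theta/2,1/16)$, and take $\varepsilon$ so small that $|U_{\rm st}|\le r$. Let $\mathcal X$ be the set of Lipschitz fields $w$ on $[0,\infty)\times\mathbb R^3$ with
$$|w|\le|\mathcal H[u^{\rm in}]|+r/\langle x\rangle\ \text{ a.e.},\qquad\|\nabla_{t,x}w\|\le M_1.$$
The constant $M_1$ is chosen below. The set $\mathcal X$ contains 0 and is complete for $\|\cdot\|$.

For $w\in\mathcal X$, (20) holds, and $U=U_{\rm st}+w$ is regular by condition 3. By (18) and condition 1, Lemma 7 applies with $q=p-\delta$ and trivial weight. So the transported density satisfies
$$|F|+|\partial_tF|+|\nabla_\alpha F|\le C\varepsilon\Lambda^{2\delta-p},\tag{22}$$
where $C$ depends on $M_1$. Define
$$\Phi(w)=\mathcal H[u^{\rm in}]+\mathcal R[f],\qquad f=F-F_{\rm st}.$$

**$\Phi$ maps $\mathcal X$ into itself.** Write $u=\Phi(w)$. The first condition defining $\mathcal X$ follows from (21) and Lemma 5.

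For $j=1,2$, differentiate (8) and (15). By (18) and (22), $\partial_jf$ is a source of size $C\varepsilon$. Here the trace $f^b$ inherits the Lipschitz bounds in $(t,x_\parallel)$ by continuity. Thus
$$\partial_ju=\mathcal H[\partial_ju^{\rm in}]+\mathcal R[\partial_jf].$$

For the time derivative, extend $f$ and $u$ by zero to $t<0$ and put
$$\dot f=\partial_tf-f^{\rm in}\delta_{t=0},\qquad\dot u=\partial_tu-u^{\rm in}\delta_{t=0}.$$
Differentiating (8) shows that $\dot f$ is a source, with flux $\partial_tH$, trace $\partial_tf^b$, and initial value
$$-\hat v\cdot\nabla_xF^{\rm in}-K[U(0)]\cdot\nabla_vF^{\rm in}.$$
The two terms supported on $\{t=x_3=0\}$ cancel because $f$ is continuous there. By (22) and $|\hat v_3|\le C\alpha$, we have $\mathsf s(\dot f)\le C\varepsilon$.

Differentiating (3) shows that $\dot u$ solves (3) with the densities of $\dot f$ and datum $u^1$. Hence
$$\dot u=\mathcal H[u^1]+\mathcal R[\dot f].$$

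Maxwell's equations express $\partial_3u$ through $\partial_tu,\partial_1u,\partial_2u,\rho[f]$ and $J[f]$. Lemma 5 and condition 2 now give
$$\|\nabla_{t,x}u\|\le C_3M+C\varepsilon,$$
where $C_3$ is absolute. Choose $M_1=C_3M+1$, and then $\varepsilon$ small.

**$\Phi$ is a contraction.** Let $w,w'\in\mathcal X$ have densities $F,F'$. Lemmas 6 and 8, with (22) for $F'$, give
$$\mathsf s(F-F')\le C\varepsilon\|w-w'\|,$$
because $\ell\Lambda^{2\delta-p}\le C\Lambda^{-N}$. By Lemma 5,
$$\|\Phi(w)-\Phi(w')\|\le C\varepsilon\|w-w'\|.\tag{23}$$
The fixed point gives a Lagrangian solution with the stated derivative bounds. It satisfies (6) by Theorem 2.

**Uniqueness.** The proof of (23) needs only that $w'\in\mathcal X$, that $w$ is locally Lipschitz and satisfies (20), and that $\|w\|<\infty$. By §5.3, the field perturbation $w$ of any Lagrangian solution has these properties and satisfies $w=\Phi(w)$. So it equals the fixed point. ∎

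## 7. Proof of Theorem 4

**(a)** The group $e^{t\mathcal A}$ is unitary on $L^2(\mathbb R^3;\mathbb R^6)$, and $u^{\rm in}\in L^2$. By (6),
$$\|(\rho,J)[f](t)\|_{L^2}\le C(D_f+\varepsilon D_u)/\mu(t).$$
Duhamel's formula gives $u\in C([0,\infty);L^2)$ and (7), with
$$u_\infty=u^{\rm in}-4\pi\int_0^\infty e^{-s\mathcal A}\big(J[f](s),0\big)\,ds.$$
The group preserves divergences and $\rho[f](t)\to0$, so $u_\infty$ is divergence-free. If $f^{\rm in}=0$, then (7) at $t=0$ gives $\|u_\infty-u^{\rm in}\|_{L^2}\le C\varepsilon D_u$. So $u_\infty\ne0$ when $u^{\rm in}\ne0$ is fixed and $\varepsilon$ is small.

Since $1/\mu$ is nonincreasing and integrable, $\mu(r)\ge c(1+r_+)$. Hence (6) gives $\|u(t)\|_\infty\le C/(1+t)$.

Now suppose $u_\infty\ne0$. By (7), $\|u(t)\|_{L^2}\to\|u_\infty\|_{L^2}$. By (6),
$$\|u(t)\|^2_{L^2(|x|<t-R)}\le C(D_f+D_u)^2\int_R^\infty\mu(r)^{-2}\,dr.$$
By (7) and finite propagation speed,
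$$\limsup_{t\to\infty}\|u(t)\|_{L^2(|x|>t+R)}\le\|u_\infty\|_{L^2(|x|>R)}.$$
Fix $R$ large. For all large $t$, at least half of $\|u_\infty\|_{L^2}^2$ then lies in the shell $\big||x|-t\big|\le R$. This shell has volume $O(Rt^2)$. Therefore $\|u(t)\|_\infty\ge c/t$.

**(b)** Take $u^{\rm in}=0$ and
$$G_\pm=m_\pm^{-3}G_0(x_\parallel,v/m_\pm),\qquad f^{\rm in}_\pm=m_\pm^{-3}h(x,v/m_\pm),$$
where $h\ge0$, and $G_0\ge0$ is small, smooth and compactly supported.

With zero field, both species have the same characteristics in the variables $(x,\eta)$, where $\eta=v/m_\pm$, and $\dot\eta=-ge_3$. Their charges and currents therefore cancel. So $U_{\rm st}=0$, and free fall with $U=0$ is an exact solution of (1).

Particles that start with $\eta_3>gt$ are still in $\Omega$ at time $t$. Hence
$$\|f_\pm(t)\|_{L^1}\ge\int_{\Omega\times\{\eta_3>gt\}}h\,dx\,d\eta.$$
For $h=\varepsilon'\min(1,x_3)(1+|x|+|\eta|)^{-q}$, the right side is at least $ct^{6-q}$ for $t\ge1$. For $h=\varepsilon'\chi(x)e^{-|\eta|}$ with $0\le\chi\in C_c^\infty(\Omega)$ and $\chi\not\equiv0$, it is at least $ce^{-2gt}$. For small $\varepsilon'$, both examples satisfy the hypotheses of Theorem 3. ∎
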